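\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathfrak O}
\newcommand{\dd}{\mathfrak d_\alpha}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title{Complete asymptotic expansion of stationary rotational viscous incompressible flows with nonzero velocity at infinity}
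\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Leray solutions of the stationary Navier-Stokes system with Oseen and rotational terms. Their velocity is known to be the sum of an Oseen term, a source term and a remainder of size $(|x|s(x))^{-3/2}\ln|x|$, where $s$ is the wake weight. We prove an expansion to all orders, uniform in the direction, for the velocity, the pressure and all their derivatives. It also holds without rotation. In the rotating case we compute the next terms in closed form. They show that the logarithm in the known estimate can be removed if and only if the axial force vanishes, and that the rate $|x|^{-3/2}$ is attained in the wake if and only if the axial torque does not vanish.
\end{abstract}

\section{Introduction}

This paper determines, to every order, the behaviour at infinity of solutions to the system
\begin{equation}\label{NS}
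Lu+\tau(u\cdot\nabla)u+\nabla p=f,\quad \dv u=0\quad\text{in }\R^3\setminus\overline{\mathfrak D},\qquad u(x)\to0\quad(|x|\to\infty),
\end{equation}
where
\[
Lu:=-\Delta u+\tau\partial_1u-(\omega\times x)\cdot\nabla u+\omega\times u .
\]
These are the normalized equations for the velocity $u$ and the pressure $p$ of a viscous incompressible flow that is steady in a frame attached to a translating and rotating rigid body; see \cite[Chapter XI]{G}. The open bounded set $\mathfrak D$ is the body, $\tau>0$ is the Reynolds number, and $\omega=\varrho e_1$, with the Taylor number $\varrho\in\R$.

Let $f\in L^{p_0}(\R^3)^3$ for some $p_0>1$, and suppose that $\overline{\mathfrak D}$ and the support of $f$ lie in a ball $B_{S_1}$ centered at $0$. A \emph{Leray solution} is a distributional solution with $u\in L^6$, $\nabla u\in L^2$ and $p\in L^2_{loc}$ on $\R^3\setminus\overline{\mathfrak D}$. We impose no smallness, no boundary condition and no regularity of $\partial\mathfrak D$. Put $r=|x|$ and $s=s(x)=1+\tau(r-x_1)$. For $\varrho\neq0$ it is known from Galdi and Kyed \cite{GK}, and in this generality from \cite{DKN1}, that
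\begin{equation}\label{decay}
\partial^\alpha u(x)=O\big((rs)^{-1-|\alpha|/2}\big)\qquad(r\to\infty,\ |\alpha|\le1).
\end{equation}
The leading terms are built from the functions
\[
N=\frac1{4\pi r},\qquad \OO=\frac{e^{-\tau(r-x_1)/2}}{4\pi r},\qquad \mathfrak E=\OO e_1+\frac1\tau\nabla(N-\OO).
\]
Here $\mathfrak E$ is the first column of the Oseen tensor. With $n=x/r$ and $R>S_1$, we define the flux, the axial force and the axial torque by
\begin{equation}\label{coef}
\begin{gathered}
\Phi=\int_{\partial B_R}u\cdot n\,do,\qquad \beta=\int_{\partial B_R}e_1\cdot\mathfrak t\,do,\qquad \mu=\int_{\partial B_R}(e_1\times x)\cdot\mathfrak t\,do,\\
\text{where}\quad\mathfrak t=-(\nabla u+\nabla u^T)n+pn+\tau(n_1+u\cdot n)u .
\end{gathered}
\end{equation}
These numbers do not depend on $R$; see (\ref{divform}).

Kyed \cite{K} identified $\beta\mathfrak E$ as the leading term, with a remainder controlled in Lebesgue spaces. Deuring, Kra\v cmar and Ne\v casov\'a \cite[Theorem 3.1]{DKN2} obtained a pointwise remainder estimate, with a leading term formed from the fundamental solution of Guenther and Thomann \cite{GT}. In \cite{DKN3} they combined the two results:\footnote{The coefficient of $\mathfrak E$ in such an expansion is unique. In the preprints \cite{DKN2,DKN3} its convective boundary term is written with the opposite sign. That term vanishes for rigid boundary data, and the sign in (\ref{coef}) is the one that makes $\beta$ independent of $R$.}
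\begin{equation}\label{known}
u=\beta\mathfrak E-\Phi\nabla N+\mathfrak G,\qquad
\partial^\alpha\mathfrak G=O\big((rs)^{-3/2-|\alpha|/2}\ln r\big)\quad(|\alpha|\le1).
\end{equation}
To our knowledge this is the most precise result available for $\varrho\ne0$.

We go beyond (\ref{known}) in three respects. First, Theorem \ref{main} gives an expansion of $u$, $p$ and all their derivatives with an error $O(r^{-a})$ for arbitrarily large $a$. It holds for every $\varrho\in\R$. Second, for $\varrho\neq0$, Theorem \ref{explicit} expresses $\mathfrak G$ in closed form up to an error $O(r^{-1+\eps}(rs)^{-3/2})$. Third, Corollary \ref{sharp} decides whether (\ref{known}) is optimal. For every $\alpha$, the estimate in (\ref{known}) holds without the logarithm if and only if $\beta=0$. Moreover $r^{3/2}\mathfrak G\to0$ if and only if $\mu=0$.

We do not use a representation formula on the exterior domain. We write $u=w+\nabla\phi$, where $w$ carries the vorticity and is concentrated in the wake, and we expand $w$ and $\phi$ together by induction. The difficulty is that $\phi$ is not concentrated in the wake and yet enters the equation for $w$. It is described by harmonic functions with singularities on the downstream axis, which act as line sources.

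Several ideas come from earlier work. The splitting into a rotational and a potential part is classical for the Oseen system. The separation of a field into its mean and its oscillating part under the rotation follows \cite{K}, and the solution operator in Lemma \ref{Linv} is of the type used in \cite{GT}. Exponential decay of the vorticity outside the wake was proved by Deuring and Galdi \cite{DG}; we need less and include a short proof. For $\varrho=0$, terms beyond the Oseen term were obtained by Babenko and Vasil'ev \cite{BV}. Childress \cite{C} computed the first few orders formally by matching a wake expansion with an outer one, and the logarithmic terms below are of the kind that occurs in this formal theory. We know of no previous proof of an expansion to all orders, even for $\varrho=0$. Among related articles we mention \cite{ES} on time-periodic flow past a translating body, \cite{FH} on purely rotating bodies, and \cite{GW} on plane flow.

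Section 2 introduces the function classes and solves the linear equations in them. Section 3 contains the two theorems and their consequences.

\section{Notation and preliminaries}

Besides $r$ and $s$ we use
\[
x'=(x_2,x_3),\quad \jx=1+r,\quad \sigma=\tfrac\tau2(r-x_1),\quad \eta=1-\frac{x_1}r=\frac{2\sigma}{\tau r}\in[0,2],
\]
so that $s=1+2\sigma$. For a vector $v$ we put $v'=(0,v_2,v_3)$, and $\nabla'$, $\Delta'$ act in $x'$. For $\alpha\in\mathbb N_0^3$ let
\[
\alpha'=\alpha_2+\alpha_3,\qquad[\alpha]=\alpha_1+\alpha'/2,\qquad \dd=r^{-\alpha_1}(rs)^{-\alpha'/2}.
\]
Thus $\dd\le C(rs)^{-|\alpha|/2}$ for $r\ge1$. The letters $\eps$ and $M$ stand for an arbitrarily small and an arbitrarily large positive number. Constants $C$ may depend on everything except the variables $x,y,t,R$. We fix $\vartheta\in C^\infty(\R)$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$, and we write $L_0=-\Delta+\tau\partial_1$.

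For $0\le\theta\le1$ and $\nu>1$ one has
\begin{equation}\label{elem}
\begin{gathered}
s(x+y)\le s(x)s(y),\qquad s(\theta x)\le s(x),\\
|x'|^2=\frac{4\sigma r}\tau-\frac{4\sigma^2}{\tau^2}\le\frac{2rs}\tau,\qquad
\int_{\partial B_R}s^{-\nu}do\le CR .
\end{gathered}
\end{equation}
The last estimate follows from $do=4\pi\tau^{-1}R\,d\sigma$. For $i=2,3$,
\begin{equation}\label{der}
\begin{aligned}
\partial_1r&=1-\eta,& \partial_1\sigma&=-\sigma/r,& \partial_1\eta&=-\eta(2-\eta)/r,\\
\partial_ir&=x_i/r,& \partial_i\sigma&=\tau x_i/(2r),& \partial_i\eta&=(1-\eta)x_i/r^2 .
\end{aligned}
\end{equation}
For $m\in\mathbb Z$ and $n=|m|$ put $z_m=(x_2\pm ix_3)^n$ and $D_m=(\partial_2\pm i\partial_3)^n$, with the sign of $m$. Let $\ell_n=\sigma\partial_\sigma^2+(n+1)\partial_\sigma$. Then for $F=F(r,\sigma)$,
\begin{equation}\label{lap}
\begin{gathered}
\Delta(z_mF)=z_m\Big[\frac\tau r\ell_nF+F_{rr}+\frac2r\big(\sigma F_{r\sigma}+(n+1)F_r\big)\Big],\\
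D_mF=z_m\Big(\frac1r\partial_r+\frac\tau{2r}\partial_\sigma\Big)^nF .
\end{gathered}
\end{equation}

We now define the function classes. Their indices $a,b,c$ are positive multiples of $1/2$. The classes consist of complex-valued functions in $C^\infty(\R^3)$, and a vector field belongs to a class if its components do. Functions such as $N$ and $\OO$ are tacitly cut off radially near the origin, except when they serve as convolution kernels. An equation like $F=G+X^a$ means $F-G\in X^a$.

The remainder classes $Y^a$ and $X^a$ consist of the functions $F$ with bounded derivatives of all orders such that, for all $\eps$ and $M$,
\[
|F|\le C\jx^{-a+\eps}\quad(F\in Y^a),\qquad |F|\le C\jx^{-a+\eps}s^{-M}\quad(F\in X^a).
\]
A \emph{term of order} $k-|\gamma|/2$ is a function
\begin{equation}\label{term}
T=x'^\gamma r^{-k}(\ln r)^jh(\sigma)A(\eta),\qquad \gamma\in\mathbb N_0^2,\ k\in\mathbb Z,\ j\in\mathbb N_0,
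\end{equation}
where $A\in C^\infty[0,2]$ and $h\in C^\infty[0,\infty)$, and each derivative of $h$ grows at most polynomially. We call $T$ a \emph{wake term} if $A=1$ and $h$ lies in the space $\mathcal S$ of functions that decrease rapidly together with all their derivatives. A function belongs to $\T^a$ (respectively $\W^a$) if, outside some ball, it is a finite sum of terms (respectively wake terms) of order at least $a$. For $\T^a$ we also admit $a\le 0$. For example, $\OO\in\W^1$.

The flow outside the wake is described by the functions
\[
\psi_{k,j}=\frac{\partial^j}{\partial\lambda^j}\Big[r^\lambda P_\lambda(-x_1/r)\Big]_{\lambda=-k}\qquad(k\in\mathbb Z,\ j\ge1),
\]
where $P_\lambda(\xi)={}_2F_1(-\lambda,\lambda+1;1;(1-\xi)/2)$ is the Legendre function. They are harmonic off the half-axis $\sigma=0$. By the connection formula \cite[15.3.10]{AS},
\begin{equation}\label{conn}
P_\lambda(\eta-1)=A_1(\lambda,\eta)\ln\eta+A_2(\lambda,\eta),\qquad A_1(\lambda,0)=\pi^{-1}\sin\pi\lambda,
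\end{equation}
with $A_1,A_2$ holomorphic for $\lambda\in\mathbb C$, $|\eta|<2$. A function belongs to $\HH^a$ if, outside some ball, it is a finite linear combination of the functions
\[
\partial^\alpha N\quad(1+|\alpha|\ge a)\qquad\text{and}\qquad \vartheta(\sigma)D_m\psi_{k,j}\quad(k+|m|/2\ge a).
\]
Finally, the classes of functions with a complete expansion are
\[
\A^a=\bigcap_c\,(\W^a+X^c),\qquad \B^a=\bigcap_c\,(\W^a+\HH^a+Y^c).
\]

\begin{lem}\label{calc}
{\rm(i)} $X^a$ and $Y^a$ are closed under differentiation, and $X^aY^b\subset X^{a+b}$.

{\rm(ii)} If $|h^{(i)}|\le C_i(1+\sigma)^{l-i}$ for all $i$, then the term (\ref{term}) satisfies
\begin{equation}\label{symb}
|\partial^\alpha T|\le Cr^{-k}(rs)^{|\gamma|/2}s^l(\ln r)^j\,\dd\qquad(r\ge2).
\end{equation}
The operator $\partial^\alpha$ raises the index of $\T^a$, $\W^a$ and $\A^a$ by $[\alpha]$. Moreover $\A^a\subset X^a$ and $\W^a\T^b\subset\A^{a+b}$.

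{\rm(iii)} Outside a ball, each element of $\W^a$ is a finite sum of terms
\begin{equation}\label{normal}
z_mr^{-k}(\ln r)^jh(\sigma),\qquad h\in\mathcal S,\quad k-|m|/2\ge a .
\end{equation}
Furthermore $\A^a\cap X^b\subset\A^b$.

{\rm(iv)} We have $\HH^a\subset\T^a$, $\Delta\HH^a\subset\A^{a+1}$ and $\B^a\subset Y^a$. For $r\ge2$,
\begin{equation}\label{AB}
|\partial^\alpha F|\le Cr^{-a+\eps}s^{-M}\dd\quad(F\in\A^a),\qquad
|\partial^\alpha F|\le Cr^{-a+\eps}\dd\quad(F\in\B^a).
\end{equation}
\end{lem}

\pf (i) Use $|\partial^\alpha F(x)|\le C\|F\|_{C^n}^{|\alpha|/n}\sup_{B_1(x)}|F|^{1-|\alpha|/n}$ with $n$ large.

(ii) By (\ref{der}), $\partial_1T$ is a sum of terms in which $(k,h)$ is replaced by $(k+1,h)$ or $(k+1,\sigma h')$. For $i=2,3$, the derivative $\partial_iT$ is a sum of terms in which $(|\gamma|,k,h)$ is replaced by $(|\gamma|-1,k,h)$, $(|\gamma|+1,k+2,h)$ or $(|\gamma|+1,k+1,h')$. Together with (\ref{elem}) and $s\le Cr$, this gives (\ref{symb}), the gain in order, and $\A^a\subset X^a$. In a term with $h\in\mathcal S$ we may expand $A$ at $0$ by Taylor's formula. Each factor $\eta=2\sigma/(\tau r)$ raises the order by one, so such a term lies in the class $\A$ of its order. This proves the product rule.

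(iii) Write $x'^\gamma$ as a combination of the functions $z_m|x'|^{2i}$ and insert the formula for $|x'|^2$ from (\ref{elem}). Now suppose that a sum of terms (\ref{normal}) with distinct $(m,k,j)$ lies in $X^b$. Separate the modes $m$ by Fourier analysis in the polar angle of $x'$, fix $\sigma>0$ and let $r\to\infty$. Since $|z_m|\sim(4\sigma r/\tau)^{|m|/2}$, every term of order less than $b$ vanishes. This gives the last assertion.

(iv) By (\ref{conn}) and $\ln\eta=\ln\sigma-\ln r+\ln(2/\tau)$, the function $\vartheta(4\sigma)\psi_{k,j}$ is a sum of terms of order $k$ with $\gamma=0$, and these satisfy (\ref{symb}) with $l=\eps$. It equals $\psi_{k,j}$ near the support of $\vartheta(\sigma)$. Hence $\vartheta D_m\psi_{k,j}$ lies in $\T^{k+|m|/2}$ and satisfies the second estimate in (\ref{AB}) with $a=k+|m|/2$. The same holds for $\partial^\alpha N$ with $a=1+|\alpha|$. Choosing $c$ large in the definitions of $\A^a$ and $\B^a$, we get (\ref{AB}) from (i) and (ii). For $\Psi\in\HH^a$, the function $\Delta\Psi\in\T^{a+1}$ vanishes where $r$ is large and $\sigma\geq2$. So it lies in $\A^{a+1}$ by (ii). \fin

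The next two lemmas solve the equations $L_0W=G$ and $-\Delta\Psi=G$ up to errors of arbitrarily high order.

\begin{lem}\label{ode}
Let $n\in\mathbb N_0$, $k\in\mathbb Z$ and $H=\ell_n+\sigma\partial_\sigma+k$. Every $h\in\mathcal S$ can be written as $h=Hg+g_0$ with $g,g_0\in\mathcal S$ and $Hg_0=0$.
\end{lem}

\pf Let $\Lambda={}_1F_1(n+1-k;n+1;\sigma)$ and $y=e^{-\sigma}\Lambda$. Kummer's equation gives $Hy=0$. By reduction of order, the formula
\begin{equation}\label{red}
(g/y)'=e^\sigma\Lambda^{-2}\sigma^{-n-1}\int_0^\sigma t^n\Lambda(t)h(t)\,dt
\end{equation}
defines solutions of $Hg=h$ that are smooth near $\sigma=0$. They extend to $[0,\infty)$, and (\ref{red}) remains valid wherever $\Lambda\ne0$.

If $k>n$, then $\Lambda$ is a polynomial and $y\in\mathcal S$. After subtracting a multiple $g_0$ of $y$ from $h$ we have $\int_0^\infty t^n\Lambda h\,dt=0$. Then for large $\sigma$ the right-hand side of (\ref{red}) is $e^\sigma$ times a rapidly decreasing function, so $g$ and $g'$ decrease rapidly.

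If $k\le n$, then $\Lambda>0$, and $\Lambda$ and $\Lambda'$ are asymptotic to a positive multiple of $\sigma^{-k}e^\sigma$. The right-hand side of (\ref{red}) then decreases rapidly. We take $g_0=0$ and normalize $g/y$ to vanish at infinity. Again $g$ and $g'$ decrease rapidly.

In both cases the differential equation gives $g\in\mathcal S$. \fin

\begin{lem}\label{formal}
Let $G\in\W^{a+1}+X^{b+1}$. Then there are $W\in\W^a$ and $\Psi\in\W^a+\HH^a$ such that $G-L_0W$ and $G+\Delta\Psi$ belong to $X^{b+1}$.

If $G$ is a term of the form (\ref{normal}) and of order $a+1$, with $\int_0^\infty\sigma^{|m|}h\,d\sigma=0$, then $G\in\Delta\W^a+\W^{a+2}$.
\end{lem}

\pf It suffices to treat $G=z_mr^{-k-1}(\ln r)^jh$ with $n=|m|$ and $a=k-n/2$, and to achieve an error in $\A^{a+2}$. Finitely many repetitions then give an error in $X^{b+1}$. By (\ref{der}) and (\ref{lap}), for $g\in\mathcal S$,
\begin{align}
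L_0\big(z_mr^{-k}(\ln r)^jg\big)&=\tau z_mr^{-k-1}\big(j(\ln r)^{j-1}g-(\ln r)^jHg\big)+\W^{a+2},\label{L0lead}\\
\Delta\big(z_mr^{-k}(\ln r)^jg\big)&=\tau z_mr^{-k-1}(\ln r)^j\ell_ng+\W^{a+2}.\label{Dlead}
\end{align}
Write $h=Hg+g_0$ as in Lemma \ref{ode}, and put
\[
W=\tau^{-1}z_mr^{-k}\big((j+1)^{-1}(\ln r)^{j+1}g_0-(\ln r)^jg\big).
\]
Modulo $\W^{a+2}$, the error $G-L_0W$ has the same form as $G$ with $j-1$ in place of $j$, and it vanishes if $j=0$. Induction on $j$ proves the assertion on $L_0$.

Since $\ell_ng=\sigma^{-n}(\sigma^{n+1}g')'$, the equation $\ell_ng=h$ has a solution in $\mathcal S$ whenever $\int_0^\infty\sigma^nh\,d\sigma=0$. With (\ref{Dlead}) this proves the last assertion of the lemma.

For general $h$ consider $\Psi_0=\vartheta D_m\psi_{k-n,j+1}\in\HH^a$. We replace $A_1,A_2$ in (\ref{conn}) by their values at $\eta=0$ and use (\ref{lap}). This gives
\[
\Psi_0=(\tau/2)^nz_mr^{-k}\vartheta(\sigma)\big[Q_1(\ln r)\,\partial_\sigma^n\ln\sigma+\delta_{n0}Q_2(\ln r)\big]+\T^{a+1}
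\]
with polynomials $Q_1,Q_2$. Here $r^{n-k}Q_1(\ln r)$ is the value of $\partial_\lambda^{j+1}(\pi^{-1}r^\lambda\sin\pi\lambda)$ at the integer $\lambda=n-k$, so $Q_1$ has degree exactly $j$. It follows that
\[
\Delta\Psi_0=\tau(\tau/2)^nz_mr^{-k-1}\big[Q_1(\ln r)\,\ell_n(\vartheta\,\partial_\sigma^n\ln\sigma)+\delta_{n0}Q_2(\ln r)\,\ell_0\vartheta\big]+\A^{a+2}.
\]
Indeed, the two profiles have compact support, and the error lies in $\T^{a+2}$ and vanishes for $\sigma\ge2$ and large $r$. Now
\[
\int_0^\infty\sigma^n\ell_n(\vartheta\,\partial_\sigma^n\ln\sigma)\,d\sigma=(-1)^nn!\ne0,\qquad \int_0^\infty\ell_0\vartheta\,d\sigma=0 .
\]
Hence, by adding a multiple of $\Delta\Psi_0$ to $G$, we can make the integral of the profile of $(\ln r)^j$ vanish. All profiles with vanishing integral, including that of $Q_2$, are removed by (\ref{Dlead}). Only powers of $\ln r$ below $j$ remain, and induction on $j$ completes the proof. \fin

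The errors are handled by a convolution estimate. We write
\[
c_\alpha(G)=\frac1{\alpha!}\int_{\R^3}(-y)^\alpha G(y)\,dy .
\]

\begin{lem}\label{conv}
Let $G\in X^{b+1}$. Then
\begin{align*}
\OO*G&=\sum_{[\alpha]<b-1}c_\alpha(G)\,\partial^\alpha\OO+Z,& Z&\in X^b,\quad\nabla Z\in X^{b+1/2},\\
N*G&=\sum_{|\alpha|<b-1}c_\alpha(G)\,\partial^\alpha N+\widetilde Z,&\widetilde Z&\in Y^b,\quad\nabla\widetilde Z\in Y^{b+1/2}.
\end{align*}
\end{lem}

\pf All derivatives of the convolutions are bounded, because they may be put on $G$. Let $r=|x|\ge2$. We have
\[
|\partial^\alpha\OO(x)|\le Cr^{-1-[\alpha]}s^{-M},\qquad |y^\alpha|\le C\jy^{[\alpha]}s(y)^{\alpha'/2},\qquad s(x)\le s(x-\theta y)s(y).
\]
For $|y|\le r/2$ we expand $\OO(x-y)$ in $y$ by Taylor's formula of an order exceeding $2b$. Each term with $[\alpha]\ge b-1$, including those of the Taylor remainder, contributes at most
\[
Cr^{-1-[\alpha]}s^{-M}\int_{|y|\le r/2}\jy^{[\alpha]-b-1+\eps}s(y)^{-2}dy\le Cr^{-b+\eps}s^{-M},
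\]
by (\ref{elem}). In the terms with $[\alpha]<b-1$ we extend the integration to $\R^3$, with an error of the same size. The region $|y|\ge2r$ contributes at most
\[
Cs^{-M}\int_{|y|\ge2r}|y|^{-b-2+\eps}s(y)^{-2}dy\le Cr^{-b+\eps}s^{-M}.
\]
For the kernel $\nabla\OO$, all these bounds improve by a factor $r^{-1/2}$. In the region $r/2\le|y|\le2r$ we use $|G(y)|\le Cr^{-b-1+\eps}s(y)^{-M}$ and
\[
\int_{B_{3r}}s^M\OO\,dy\le Cr,\qquad\int_{B_{3r}}s^M|\nabla\OO|\,dy\le Cr^{1/2}.
\]
This proves the first assertion.

For $N$, the first two regions are treated in the same way, with $|\alpha|$ in place of $[\alpha]$ and without the factor $s^{-M}$. In the third region $s(y)\ge C^{-1}(1+|y'|^2/r)$. Integrating first in $y_1$, we obtain for $1<\nu<3$
\[
\int_{|y|\le2r}\frac{s(y)^{-2}}{|x-y|^{\nu}}\,dy\le C\int_{\R^2}\frac{|x'-y'|^{1-\nu}}{(1+|y'|^2/r)^2}\,dy'\le Cr^{(3-\nu)/2}.
\]
We take $\nu=2$ for $\nabla N$. For $N$ we take $\nu=1+\eps$ and use $|x-y|\le3r$. \fin

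\begin{cor}\label{solve}
Let $G\in\W^{a+1}+X^{b+1}$ and $a_0=\min\{a,1\}$. Then
\[
\OO*G\in\W^{a_0}+Z,\qquad N*G\in\W^{a}+\HH^{a_0}+\widetilde Z,
\]
with $Z,\widetilde Z$ in the classes stated in Lemma \ref{conv}. If $G\in\A^{a+1}$, then
\begin{equation}\label{mom}
\OO*G=\sum_{[\alpha]<a-1}c_\alpha(G)\,\partial^\alpha\OO+\A^a,\qquad
N*G=\sum_{|\alpha|<a-1}c_\alpha(G)\,\partial^\alpha N+\B^a .
\end{equation}
\end{cor}

\pf Take $W$ and $\Psi$ from Lemma \ref{formal}. They vanish at infinity, so the maximum principle gives
\[
\OO*G=W+\OO*(G-L_0W),\qquad N*G=\Psi+N*(G+\Delta\Psi).
\]
Lemma \ref{conv} yields the first assertion. If $G\in\A^{a+1}$, then $b$ is arbitrary. Thus $\OO*G\in\A^{a_0}$, and the first formula in (\ref{mom}) follows from Lemma \ref{conv} with $b=a$ and Lemma \ref{calc}(iii).

For each $b\ge a$, the function $N*G$ equals, modulo $\W^a+\HH^a+Y^b$, a combination of the $\partial^\alpha N$ with $|\alpha|<a-1$. By Lemma \ref{conv}, this combination differs from the sum in (\ref{mom}) by an element of $Y^a$. The difference is a sum of homogeneous functions of degree greater than $-a$, so it vanishes. \fin

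We turn to the rotation. Let $\Omega x=\omega\times x$. For vector fields put $\mathcal R_tF(x)=e^{-t\Omega}F(e^{t\Omega}x)$, and for scalars put $\mathcal R_tF(x)=F(e^{t\Omega}x)$. This group commutes with $L_0$, $\nabla$, $\dv$, $\curl$ and the vector product, and it preserves all our classes. If $J$ denotes its generator, then $L=L_0-J$. For $\varrho\ne0$ let $F^0$ be the mean of $\mathcal R_tF$ over the period $t_0=2\pi/|\varrho|$, which is the axisymmetric part of $F$. For $\varrho=0$ let $F^0=F$. Put $F^\perp=F-F^0$ and $F^*=\sup_t|\mathcal R_tF|$. We define
\[
L^{-1}F=\int_0^\infty K_t*\mathcal R_tF\,dt,\qquad K_t(x)=(4\pi t)^{-3/2}e^{-|x-\tau te_1|^2/(4t)} .
\]

\begin{lem}\label{Linv}
A smooth solution of $Lw=0$ in $\R^3$ that vanishes at infinity is zero. Let $F$ be smooth with $|F|\le C\jx^{-2}$, and let $w=L^{-1}F$. Then:

{\rm(i)} $w$ is smooth, $Lw=F$, both $w$ and $\nabla w$ vanish at infinity, and $L^{-1}F^0=\OO*F^0$.

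{\rm(ii)} For each $n$ there is a function $\mathcal K_n\ge0$ with $\jx^n\mathcal K_n\in L^1$ such that
\[
|L^{-1}F^\perp|+|\nabla L^{-1}F^\perp|\le\mathcal K_n*F^*.
\]

{\rm(iii)} $\|\nabla^{n+2}w\|_2\le C\|\nabla^nF\|_2$ if $F\in H^n$.

{\rm(iv)} If $F\in\W^a+X^b$ with $a,b\ge5/2$, then $L^{-1}F^\perp\in\W^a+X^b$.
\end{lem}

\pf If $Lw=0$, then $(L_0-(\omega\times x)\cdot\nabla)|w|^2=-2|\nabla w|^2\le0$, and the maximum principle gives the first assertion.

(ii) The function $t\mapsto\mathcal R_tF^\perp$ is periodic with mean zero. So it has periodic primitives $F_l(t)$ of each order $l$, and $|F_l(t)|\le CF^*$. Integration by parts gives
\[
L^{-1}F^\perp=\int_0^2(1-\vartheta(t))K_t*\mathcal R_tF^\perp dt+(-1)^l\int_1^\infty\partial_t^l(\vartheta(t)K_t)*F_l(t)\,dt .
\]
For $i=0,1$ we have $\|\jx^n\nabla^iK_t\|_1\le Ct^{-i/2}$ if $t\le2$, and $\|\jx^n\nabla^i\partial_t^l(\vartheta K_t)\|_1\le Ct^{n-l/2}$ if $t\ge1$. Take $l=2n+3$.

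(i) We have $\int_0^\infty K_t\,dt=\OO$, and by (\ref{elem}),
\begin{equation}\label{Lq}
\OO\in L^{5/2},\qquad s^M\nabla\OO\in L^{7/5}.
\end{equation}
So the integral defining $w$ converges absolutely, and $L^{-1}F^0=\OO*F^0$. The decay of $w$ and $\nabla w$ follows from (\ref{Lq}) and (ii). Integrating the identity $\partial_t(K_t*\mathcal R_tF)=-L(K_t*\mathcal R_tF)$ gives $Lw=F$ in the sense of distributions. Elliptic regularity shows that $w$ is smooth.

(iii) The Fourier transform of $K_t*\mathcal R_tF$ has modulus $e^{-t|\xi|^2}|\widehat F(e^{t\Omega}\xi)|$. Apply Minkowski's inequality in $L^2$ of each sphere $|\xi|=\text{const}$, and then Plancherel's theorem.

(iv) Let $\varrho\ne0$, and let $G\in\W^a$ with $G^0=0$. Then
\[
W=-\frac1{t_0}\int_0^{t_0}t\,\mathcal R_tG\,dt
\]
belongs to $\W^a$ and satisfies $W^0=0$ and $-JW=G$. Hence $G-LW=-L_0W\in\W^{a+1}$. By iteration we find $W\in\W^a$ with $W^0=0$ and $Z:=F^\perp-LW\in X^b$. By uniqueness, $L^{-1}F^\perp=W+L^{-1}Z$. The derivatives of $L^{-1}Z$ are bounded, since they may be put on $\mathcal R_tZ$. As $Z^0=0$, (ii) and (\ref{elem}) give $L^{-1}Z\in X^b$. \fin

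The only information on the nonlinear problem that we take from the literature is the following.

\begin{theo}\label{apriori}
A Leray solution $(u,p)$ of (\ref{NS}) is of class $C^\infty$ for $r>S_1$, and $u=O(r^{-1})$, $\nabla u=O(r^{-3/2})$ as $r\to\infty$. If $\varrho\ne0$, then (\ref{decay}) holds.
\end{theo}

\pf For the interior regularity see \cite[Sections X.1 and XI.1]{G}. The decay is \cite[Theorem 1.1]{DKN1} if $\varrho\ne0$. For $\varrho=0$ it goes back to Babenko \cite{B}; apply \cite[Section X.8]{G} to the exterior of a large ball. \fin

\section{Expansion of the velocity and of its derivatives}

Our main result is the following.

\begin{theo}\label{main}
Let $\varrho\in\R$, and let $(u,p)$ be a Leray solution of (\ref{NS}). Then there are a smooth vector field $w$, a smooth function $\phi$ and a constant $p_\infty$ such that, for $r\ge S_1+2$,
\begin{equation}\label{split}
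u=w+\nabla\phi,\qquad p=p_\infty-L_0\phi+(\omega\times x)\cdot\nabla\phi-\tfrac\tau2|u|^2 .
\end{equation}
There are vector fields $w_i\in\W^{i/2}$ $(i\ge2)$ and functions $\phi_i\in\W^{i/2}+\HH^{i/2}$ $(i\ge1)$ such that, for all $n\ge2$, $\alpha\in\mathbb N_0^3$, $\eps>0$, $M>0$ and $r\ge S_1+2$,
\begin{equation}\label{series}
\Big|\partial^\alpha\Big(w-\sum_{i<n}w_i\Big)\Big|\le Cr^{-n/2+\eps}s^{-M}\dd,\qquad
\Big|\partial^\alpha\Big(\phi-\sum_{i<n}\phi_i\Big)\Big|\le Cr^{-n/2+\eps}\dd .
\end{equation}
In particular,
\[
\Big|\partial^\alpha\Big(u-\sum_{2\le i<n}(w_i+\nabla\phi_{i-1})\Big)\Big|\le Cr^{-n/2+\eps}\dd .
\]
\end{theo}

Thus, up to an error of any prescribed algebraic order, $u$ is a finite sum of wake terms (\ref{normal}) and of gradients of the functions $\partial^\alpha N$ and $\vartheta D_m\psi_{k,j}$. The expansion of the pressure follows from (\ref{split}), and that of the vorticity from $\curl u=\curl w$. The series are asymptotic; we make no claim about their convergence.

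\medskip\noindent{\bf Proof of Theorem \ref{main}:} We proceed in five steps.

\step{1. Reduction to the whole space.}
Let $\chi$ be a smooth radial function that vanishes near $\overline{B_{S_1}}$ and equals $1$ for $r\ge S_1+1$. Put
\[
v=\chi u,\qquad\zeta=\curl v,\qquad q=\chi\,(p+\tfrac\tau2|u|^2).
\]
Since $(u\cdot\nabla)u=\curl u\times u+\frac12\nabla|u|^2$, both $g_0:=\dv v$ and $g:=Lv+\tau\zeta\times v+\nabla q$ belong to $C_0^\infty$. Define
\begin{equation}\label{F}
F:=g-\tau\zeta\times v=Lv+\nabla q,\qquad w:=L^{-1}F .
\end{equation}
By Theorem \ref{apriori} we have $|v|\le C\jx^{-1}$ and $|\nabla v|\le C\jx^{-3/2}$, so $|F|\le C\jx^{-5/2}$. The field $\zeta-\curl w$ is annihilated by $L$ and vanishes at infinity. Hence $\zeta=\curl w$.

\step{2. Boundedness of all derivatives.}
We have $\nabla v\in L^2$. Suppose $\nabla v\in H^n$. Since $v$ and $\nabla v$ are bounded and $H^n\cap L^\infty$ is an algebra, Leibniz's rule gives $F\in H^n$. By Lemma \ref{Linv}(iii), $\nabla\zeta\in H^n$. Then $\Delta v=\nabla g_0-\curl\zeta\in H^n$, and so $\nabla v\in H^{n+1}$. By induction and Sobolev's theorem, all derivatives of $v$ are bounded. In particular $v\in Y^1$.

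\step{3. Concentration of the vorticity in the wake.}
Suppose $|\zeta|\le Cs^{-M}$ for some $M\ge0$. This is true for $M=0$. Then
\[
F^*\le C\jx^{-1}s^{-M}\le C\jx^{-7/8}s^{-M-1/8}.
\]
We have $\zeta=\curl(\OO*F^0)+\curl L^{-1}F^\perp$ and $\jx^{-7/8}\in L^{7/2}$. For the first summand we use (\ref{elem}), (\ref{Lq}) and H\"older's inequality, and for the second Lemma \ref{Linv}(ii). This gives $|\zeta|\le Cs^{-M-1/8}$. Hence $|\zeta|\le Cs^{-M}$ for every $M$. Taking a weighted geometric mean with the bound $|\zeta|\le C\jx^{-3/2}$, we get $\zeta\in X^{3/2}$. Therefore $F\in X^{5/2}$.

By Lemmas \ref{conv} and \ref{Linv}(iv), we have $w\in X^1$ and $\dv w\in X^{3/2}$. Put
\[
\phi:=N*(\dv w-g_0).
\]
The field $v-w-\nabla\phi$ has zero curl and zero divergence and vanishes at infinity, so $v=w+\nabla\phi$. Now (\ref{F}) gives
\[
\nabla q=-L\nabla\phi=-\nabla\big(L_0\phi-(\omega\times x)\cdot\nabla\phi\big).
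\]
This proves (\ref{split}).

\step{4. Induction on the order.}
We claim that
\begin{equation}\label{ind}
F\in\W^{5/2}+X^{b+1}
\end{equation}
for all $b$. By Step 3 this holds for $b=3/2$. Assume it for some $b\ge3/2$. Corollary \ref{solve} and Lemma \ref{Linv}(iv) give
\[
w=W+Z,\qquad W\in\W^1,\quad Z\in X^b,\quad\nabla Z\in X^{b+1/2}.
\]
Thus $\dv w-g_0\in\W^{3/2}+X^{b+1/2}$. Another application of Corollary \ref{solve} yields $\nabla\phi\in\T^1+Y^b$. So there is $V\in\T^1$ with $v-V\in Y^b$. By Lemma \ref{calc},
\[
\zeta\times v=\curl W\times V+\curl W\times(v-V)+\curl Z\times v\in\A^{5/2}+X^{b+3/2}.
\]
This gives (\ref{ind}) with $b+1/2$ in place of $b$. We conclude that $F\in\A^{5/2}$ and $w\in\A^1$.

\step{5. The series.}
By Lemma \ref{calc}(iii) we can choose $w_i\in\W^{i/2}$ recursively so that $w-\sum_{i<n}w_i\in\A^{n/2}$ for all $n\geq2$.

Let $G_1=\dv w-g_0\in\A^{3/2}$. Given $G_n\in\A^{n/2+1}$, Lemmas \ref{formal} and \ref{calc} provide $\Psi_n\in\W^{n/2}+\HH^{n/2}$ such that $G_{n+1}:=G_n+\Delta\Psi_n\in\A^{(n+1)/2+1}$. By (\ref{mom}),
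\[
\phi-\sum_{i<n}\Psi_i=N*G_n=M_n+\B^{n/2},
\]
where $M_n$ is a finite combination of derivatives of $N$ and $M_1=0$. The difference $M_{n+1}-M_n$ lies in $Y^{n/2}$, so by homogeneity it lies in $\HH^{n/2}$. Put $\phi_n=\Psi_n+M_{n+1}-M_n$. Then $\phi-\sum_{i<n}\phi_i\in\B^{n/2}$, and (\ref{series}) follows from (\ref{AB}). All classes are closed under conjugation, so we may pass to real parts. \fin

We next compute the first terms. Let $\Ein\sigma=\int_0^\sigma(1-e^{-t})t^{-1}dt$, and define
\begin{gather*}
\mathfrak S=\tfrac12\nabla\OO\times e_1,\qquad
\Theta=\frac{e^{-\sigma}}{64\pi^2r^2}\Big[(1-\sigma)(\ln r-\Ein\sigma)-e^{-\sigma}-2\Big],\\
\Xi=\partial_1\Xi_0,\qquad\Xi_0=\frac{\Ein\sigma-2\ln r}{32\pi^2\tau r}.
\end{gather*}
The field $\mathfrak S$ is a swirl in the wake. The function $\Theta$ is the nonlinear correction of the wake profile, and $\Xi$ is the potential that this correction induces outside the wake.

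\begin{theo}\label{explicit}
Let $\varrho\ne0$, let $(u,p)$ be a Leray solution of (\ref{NS}), and let $\Phi,\beta,\mu$ be given by (\ref{coef}). Then there are $\kappa\in\R$ and $d\in\R^3$ such that
\begin{equation}\label{second}
u=\beta\mathfrak E-\Phi\nabla N+\mu\mathfrak S+(\beta^2\Theta+\kappa\,\partial_1\OO)e_1+\nabla(\beta^2\Xi+d\cdot\nabla N)+\mathfrak H,
\end{equation}
where, for all $\alpha\in\mathbb N_0^3$, $\eps>0$, $M>0$ and $r\ge S_1+2$,
\begin{equation}\label{H}
|\partial^\alpha\mathfrak H|\le Cr^\eps\big(r^{-5/2}s^{-M}+r^{-7/2}s^{-1/2}\big)\dd .
\end{equation}
In particular $|\partial^\alpha\mathfrak H|\le Cr^{-1+\eps}(rs)^{-3/2-|\alpha|/2}$.
\end{theo}

\pf We keep the notation of the previous proof, and we use Lemma \ref{calc} freely. If $G\in\A^a$ is an axisymmetric vector field, then only $m=0$ occurs in the terms (\ref{normal}) of $G_1$, and only $m=\pm1$ in those of $G'$. So we have the following parity rule: \emph{the orders in $G_1$ are integers, and the orders in $G'$ are not.}

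\step{1. Force and torque.}
Let $\mathfrak b$ be one of the fields $e_1$ and $e_1\times x$. Then $\nabla\mathfrak b$ is skew and $\partial_1\mathfrak b=J\mathfrak b=0$. Hence
\begin{equation}\label{divform}
\mathfrak b\cdot(Lv+\nabla q)=\dv\Big[\big((q+\dv v)I-\nabla v-\nabla v^T\big)\mathfrak b+(\mathfrak b\cdot v)(\tau e_1-\omega\times x)\Big].
\end{equation}
The same identity holds for $(u,p)$ when $r>S_1$, and $\mathfrak b\cdot(u\cdot\nabla)u=\dv((\mathfrak b\cdot u)u)$. This shows that $\beta$ and $\mu$ do not depend on $R$. Moreover, $\int_{B_R}\mathfrak b\cdot F$ differs from $\beta$, respectively $\mu$, by at most $C\int_{\partial B_R}|\mathfrak b||u|^2$. This is $O(R^{-1/2})$ by (\ref{decay}) and (\ref{elem}). Therefore
\begin{equation}\label{moments}
\int_{\R^3}F_1\,dx=\beta,\qquad\lim_{R\to\infty}\int_{B_R}(e_1\times x)\cdot F\,dx=\mu .
\end{equation}

\step{2. The part that is not axisymmetric.}
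By Lemma \ref{Linv}(iv), $w^\perp=L^{-1}F^\perp\in\A^{5/2}$. The density $\dv w^\perp-g_0^\perp\in\A^3$ has integral zero, so $\phi^\perp\in\B^2$ by (\ref{mom}). Hence $v^\perp\in Y^{5/2}$ and $\zeta^\perp\in X^3$. It follows that
\[
F^\perp=g^\perp-\tau(\zeta^0\times v^\perp+\zeta^\perp\times v)^\perp\in\A^4 .
\]
Repeating the argument, we obtain $w^\perp\in\A^4$ and $\phi^\perp=d'\cdot\nabla N+\B^3$ for some vector $d'$. Thus
\begin{equation}\label{perp}
v^\perp\in\nabla(d'\cdot\nabla N)+\A^4+\nabla\B^3 .
\end{equation}

\step{3. The swirl.}
By symmetry and (\ref{moments}), $\int F^0=\beta e_1$. So (\ref{mom}) gives $w=\beta\OO e_1+\A^{3/2}$. Then $\dv w\in\A^2$ and $\phi\in\B^1$, whence
\[
v=\beta\OO e_1+Y^{3/2},\qquad\zeta=\beta\nabla\OO\times e_1+\A^2,\qquad F=\tfrac\tau2\beta^2\nabla(\OO^2)+X^3 .
\]
Put $\widetilde F=F^0-\frac\tau2\beta^2\nabla(\OO^2)$. Then $\widetilde F\in\A^3$, and $\widetilde F'\in\A^{7/2}$ by parity. The relations (\ref{moments}) remain true for $\widetilde F$. The field $\widetilde w=\OO*\widetilde F$ differs from $w^0$ by the gradient of $\frac\tau2\beta^2\,\OO*(\OO^2)\in\A^1$.

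The function $\widetilde F_1$ is even in $x'$, and $\widetilde F'$ is odd in $x'$. The matrix $(\int x_i\widetilde F_k)_{i,k=2,3}$ commutes with rotations, and its $(2,3)$ entry is $\mu/2$. Hence (\ref{mom}) gives, with some constant $c$,
\[
\widetilde w_1=\beta\OO+\A^2,\qquad\widetilde w'=c\nabla'\OO+\mu\mathfrak S+\A^{5/2}.
\]
Let $\widehat w=\widetilde w-c\nabla\OO$. Then
\begin{equation}\label{hat}
v^0=\widehat w+\nabla\widehat\phi,\qquad\widehat w=\widehat w_1e_1+\mu\mathfrak S+U,\qquad\widehat w_1=\beta\OO+\A^2 .
\end{equation}
Here $U\in\A^{5/2}$ is axisymmetric with $U_1=0$, and $\widehat\phi$ is axisymmetric and vanishes at infinity. Since $\dv\mathfrak S=0$,
\begin{equation}\label{poisson}
-\Delta\widehat\phi=\partial_1\widehat w_1+\dv U-g_0^0 .
\end{equation}
As $\Delta\OO=\tau\partial_1\OO$ for $x\ne0$, we have $\Delta(\widehat\phi+\beta\OO/\tau)\in\A^3$. By (\ref{mom}), $\nabla\widehat\phi=-\beta\nabla\OO/\tau+Y^2$. Together with Step 2 this gives
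\begin{equation}\label{transv}
v'=-\frac\beta\tau\nabla'\OO+\mu\mathfrak S+Y^2,\qquad\zeta'=\beta\nabla\OO\times e_1+X^{5/2}.
\end{equation}

\step{4. The second term in the wake.}
The component $(\zeta\times v)_1$ involves only $\zeta'$ and $v'$, and $\nabla'\OO\cdot\mathfrak S=0$. So (\ref{transv}) yields $F_1=\beta^2|\nabla'\OO|^2+X^{7/2}$. By (\ref{der}),
\[
|\nabla'\OO|^2=\frac{\tau\sigma}r\OO^2+\W^4,\qquad\OO\,\partial_1\OO=\frac{\sigma-1}r\OO^2+\W^4 .
\]
With the parity rule we obtain $\widetilde F_1=\tau\beta^2\OO^2/r+\A^4$.

For $n=0$ and $k=2$, the operator $H$ of Lemma \ref{ode} satisfies
\[
H(e^{-\sigma}y)=e^{-\sigma}\big(\sigma y''+(1-\sigma)y'+y\big).
\]
The expression in parentheses vanishes for $y=1-\sigma$. It equals $4e^{-\sigma}-(1-\sigma)$ for $y=(1-\sigma)\Ein\sigma+e^{-\sigma}+2$. Thus (\ref{L0lead}) gives
\[
L_0\Theta=\frac{\tau e^{-2\sigma}}{16\pi^2r^3}+\W^4=\frac{\tau\OO^2}r+\W^4 .
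\]
Consequently $\widetilde w_1-\beta^2\Theta=\OO*G$ with an axisymmetric function $G\in\A^4$. By (\ref{mom}), this convolution is a combination of $\OO$, $\partial_1\OO$ and $\Delta'\OO$, modulo $\A^3$. Since $\Delta'\OO=\tau\partial_1\OO+\W^3$, comparison with (\ref{hat}) shows that, for some $\kappa$,
\begin{equation}\label{w1}
\widehat w_1=\beta\OO+\beta^2\Theta+\kappa\,\partial_1\OO+\A^3 .
\end{equation}

\step{5. The potential.}
By (\ref{lap}), $32\pi^2\Delta\Xi_0=(r^{-2}+2\tau^{-1}r^{-3})e^{-\sigma}$. Hence
\[
\Theta+\Delta\Xi_0=\frac{(1-\sigma)e^{-\sigma}\ln r-\big((1-\sigma)e^{-\sigma}\Ein\sigma+e^{-2\sigma}\big)}{64\pi^2r^2}+\W^3 .
\]
The two profiles in the numerator are the derivatives of $\sigma e^{-\sigma}$ and of $\sigma e^{-\sigma}\Ein\sigma+e^{-\sigma}-e^{-2\sigma}$. Both therefore have integral zero over $(0,\infty)$. By the last assertion of Lemma \ref{formal}, $\Theta+\Delta\Xi_0\in\Delta\W^1+\W^3$. So
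\[
\partial_1\Theta+\Delta\Xi\in\Delta\W^2+\W^4 .
\]
Modulo $\A^{7/2}$, the field $U$ is a sum of fields $(e_1\times x)r^{-3}(\ln r)^jh$ and $(0,x')r^{-3}(\ln r)^jh$ with $h\in\mathcal S$. The former are solenoidal. The divergence of the latter is $2r^{-3}(\ln r)^j(\sigma h)'+\W^4$. The same assertion of Lemma \ref{formal} gives $\dv U\in\Delta\W^2+\A^4$.

From (\ref{poisson}) and (\ref{w1}) we now obtain $W\in\W^2$ such that
\[
\Delta\big(\widehat\phi+\beta\OO/\tau-\beta^2\Xi-W\big)\in\A^4 .
\]
The function in parentheses is axisymmetric, if we replace $W$ by $W^0$, and it vanishes at infinity. By (\ref{mom}) it equals $c_0N+d_1\partial_1N+\B^3$ with constants $c_0,d_1$.

We combine this with (\ref{perp}), (\ref{hat}) and (\ref{w1}). The result is (\ref{second}), with $d=d_1e_1+d'$, with $\beta/\tau-c_0$ in place of $\Phi$, and with $\mathfrak H\in\A^{5/2}+\nabla\B^3$. So (\ref{H}) follows from (\ref{AB}).

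It remains to identify the coefficient of $\nabla N$. The field $\mathfrak E$ is solenoidal in $\R^3$ in the sense of distributions, so it has zero flux through $\partial B_R$. The field $\mathfrak S$ is tangential to $\partial B_R$. The terms after $\mu\mathfrak S$ in (\ref{second}) are $O(r^{-2+\eps}s^{-1})$ by (\ref{symb}) and (\ref{H}), so their flux tends to zero as $R\to\infty$. Hence $\beta/\tau-c_0=\Phi$. \fin

\begin{cor}\label{sharp}
In the situation of Theorem \ref{explicit}, let $\mathfrak G=u-\beta\mathfrak E+\Phi\nabla N$. For all $\alpha\in\mathbb N_0^3$, $M>0$ and $r\ge S_1+2$,
\begin{equation}\label{upper}
|\partial^\alpha\mathfrak G|\le C\Big(|\mu|\,r^{-3/2}s^{-M}+(1+\beta^2\ln r)\,r^{-2}s^{-1}\Big)\dd .
\end{equation}
For every unit vector $\theta\ne e_1$,
\begin{equation}\label{ray}
\lim_{R\to\infty}\frac{R^{3+|\alpha|}}{\ln R}\,\partial^\alpha\mathfrak G(R\theta)=-\frac{\beta^2}{8\pi\tau}\,(\partial^\alpha\nabla\partial_1N)(\theta).
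\end{equation}
Moreover,
\begin{equation}\label{wake}
\lim_{R\to\infty}R^{3/2}\max_{\partial B_R}|\mathfrak G|=\frac{|\mu|}{8\pi}\sqrt{\frac\tau{2e}},\qquad
\lim_{R\to\infty}\frac{R^2}{\ln R}\,\mathfrak G_1(Re_1)=\frac{\beta^2}{64\pi^2}.
\end{equation}
In particular, for each $\alpha$, the relation $\partial^\alpha\mathfrak G=O((rs)^{-3/2-|\alpha|/2})$ holds if and only if $\beta=0$.
\end{cor}

\pf We have $\Ein\sigma=O(\ln r)$, and $\Ein'$ satisfies the hypothesis of (\ref{symb}) with $l=-1$. Hence
\[
|\partial^\alpha\nabla\Xi|\le Cr^{-5/2}s^{-1/2}\dd\ln r .
\]
Applying (\ref{symb}) to the other explicit terms in (\ref{second}) and using $s\le Cr$, we get (\ref{upper}).

Near a ray $R\theta$ with $\theta\ne e_1$, the wake terms are exponentially small, and $\partial^\alpha\mathfrak H=O(R^{-4-|\alpha|+\eps})$. There $\Ein\sigma-\ln\sigma$ converges exponentially fast, together with its derivatives, and $\ln\sigma=\ln r+\ln(\tau\eta/2)$. So $\Xi_0+(8\pi\tau)^{-1}N\ln r$ is homogeneous of degree $-1$, up to an exponentially small error. This proves (\ref{ray}).

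The first limit in (\ref{wake}) follows from
\[
|\mathfrak S|=(8\pi)^{-1}r^{-3/2}\sqrt{\tau\sigma}\,e^{-\sigma}+O(r^{-5/2}),
\]
and the second from $\Theta(Re_1)=(\ln R-3)/(64\pi^2R^2)$. The last assertion follows from (\ref{upper}) and (\ref{ray}), because $\partial^\alpha\nabla\partial_1N$ does not vanish identically. \fin

\begin{remark}
By \cite{DKN3}, the remainder in \cite[Theorem 3.1]{DKN2} differs from $\mathfrak G$ by a field whose derivatives of order $|\alpha|\le1$ are $O((rs)^{-3/2-|\alpha|/2})$. So the logarithm in that theorem, too, is necessary exactly when $\beta\ne0$. By (\ref{upper}) it is needed only far from the wake, since it can be dropped in the region $s\le r/\ln^2r$.

An axisymmetric solution of (\ref{NS}) with $\varrho=0$ solves (\ref{NS}) for every $\varrho$, so Corollary \ref{sharp} applies to it. If $\beta\neq0$, then (\ref{ray}) shows that the factor $\ln r$ in the estimate of $\nabla\mathfrak G$ cannot be replaced by $\ln(2+r/s)$, although an estimate of that form is stated in the preprint \cite{ES}.
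\end{remark}

\begin{remark}
Solutions with $\beta\ne0$ and solutions with $\mu\ne0$ both occur. Let $\partial\mathfrak D$ be smooth and connected, let $f=0$, and prescribe $u=\xi_1e_1+\xi_2\,e_1\times x$ on $\partial\mathfrak D$, with $(\xi_1,\xi_2)\ne0$. A Leray solution exists by \cite[Theorem XI.3.1]{G}. Multiply (\ref{NS}) by $u$ and integrate over $B_R\setminus\overline{\mathfrak D}$. The terms on $\partial B_R$ tend to zero by (\ref{decay}), (\ref{split}) and (\ref{series}). By (\ref{divform}), the integrals defining $\beta$ and $\mu$ can be moved to $\partial\mathfrak D$. The convective terms on $\partial\mathfrak D$ drop out, because $e_1$ and $e_1\times x$ are solenoidal and annihilate $|\xi_1e_1+\xi_2\,e_1\times x|^2$. We obtain
\[
\xi_1\beta+\xi_2\mu=\frac12\int_{\R^3\setminus\overline{\mathfrak D}}|\nabla u+\nabla u^T|^2\,dx>0 .
\]
So $\beta\ne0$ if $\xi_2=0$, and $\mu\ne0$ if $\xi_1=0$. The no-slip condition corresponds to $(\xi_1,\xi_2)=(-1,\varrho/\tau)$. In that case $(\beta,\mu)\ne0$, and by Corollary \ref{sharp} the relation $\mathfrak G=o((rs)^{-3/2})$ never holds.
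\end{remark}

\end{document}
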